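\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\boldsymbol{V}}
\newcommand{\hPsi}{\widehat{\Psi}}
\newcommand{\hdel}{\widehat{\delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{A short proof of the computability of modular coincidences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frettl\"oh and Sing showed that the modular coincidences of an admissible
lattice substitution system with $m$ colors can be read off a finite graph,
and they bounded the number of iterations needed. We derive their theorem
from a single identity for the color of a lattice point. Their bound
$2^m-m-2$ is proved for all $m\ge4$. For $m=2,3$ it is false, and the sharp
value is $2^m-m-1$. A variant of the same identity decides modular
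coincidence for nonadmissible systems, without recoding the point set and
without a growth condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many substitution tilings, the chair and the table among them, can be
encoded as colorings of a lattice. Such a coloring is pure point diffractive
exactly when some power of the substitution has a \emph{modular
coincidence}. This criterion of Lee, Moody and Solomyak \cite{LM01,LMS03}
extends that of Dekking \cite{Dek78}, but it does not say how many powers
have to be inspected. The main theorem of Frettl\"oh and Sing
\cite[Theorems 4.4 and 4.5]{FS07} answers this question for admissible
systems: the first power with a coincidence is a distance in a finite graph,
and it is bounded in terms of the number of colors.

Their proof sets up a recursion for the colors occurring on cosets, codes
the cosets by $Q$-adic expansions, and compares the parents and children of
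color sets. It distinguishes whether or not a certain sublattice $L'$ is the
whole lattice $L$, and the second case requires a change of expansion.
Nonadmissible systems get a separate and much longer treatment
\cite[Theorems 4.11 and 4.12]{FS07}. Under a growth condition they are
recoded by collaring, and the model set property is then carried back
through the windows.

Here we compute the color of one point, $Qx+z$, and then let $x$ run through
a coset. No expansions, case distinction or primitivity are needed. If one
also records the colors at finitely many offsets from $x$, the same
computation decides modular coincidence for every lattice substitution
system. The bound needs a small repair. Counting subsets, as in \cite{FS07},
gives $2^m-m-1$ rather than the stated $2^m-m-2$. We gain the missing unit
for $m\ge4$ and show that it cannot be gained for $m=2,3$.

The ingredients are classical. The description of a substitution of constant
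length by its column maps goes back to Cobham \cite{Cob72} and underlies
\cite{Dek78}. The graph which these maps induce on subsets is used in
\cite{Rob99} and \cite{BLM25}, and it appears in \cite{FS07} as a recipe for
drawing the coincidence graph. The count $2^m-m-1$ is the one used by
\v{C}ern\'y \cite{Cer64} for synchronizing automata. Our offsets are the
carries of an adding automaton, and they resemble the potential overlaps of
Akiyama and Lee \cite{AL11}. Those authors, building on \cite{Sol97}, decide
pure pointedness for all self-affine tilings with the Meyer property by
comparing spectral radii. So decidability in the nonadmissible case is not
new in itself. What we add is the direct argument, which also yields the
least power with a coincidence, and the repair of the bound.

Sections \ref{sec:basics} and \ref{sec:modsets} fix the notation. The main
theorem and its extension are proved in Section \ref{sec:main}. Section
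\ref{sec:complex} comments on the cost of the algorithm and on its input,
and Section \ref{sec:examples} contains two examples.

\section{Basic Definitions}\label{sec:basics}

Let $L\subset\R^d$ be a lattice, and let $Q$ be a linear map with
$QL\subset L$ which is expansive, that is, all its eigenvalues have modulus
greater than $1$. Put $h_t(x)=Qx+t$ and $A=\{1,\ldots,m\}$. A \emph{matrix
function system} (MFS) is a matrix $\Phi=(\Phi_{ij})_{i,j\in A}$ of finite
sets of maps $h_t$ with $t\in L$. Its powers are formed like those of a
matrix, with union as sum and composition as product. It is
\emph{primitive} if some power has no empty entry.

\begin{defi}
A \emph{lattice substitution system (LSS)} with $m$ components is a pair
$(\V,\Phi)$, where $\V=(V_1,\ldots,V_m)$ is a partition of $L$ into nonempty
sets and
\begin{equation}\label{eq:fix}
V_i=\bigcup_{j\in A}\ \bigcup_{\varphi\in\Phi_{ij}}\varphi(V_j)
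\qquad(i\in A),
\end{equation}
the unions being disjoint. The \emph{color} of a point $x\in V_i$ is
$c(x)=i$.
\end{defi}

Fix a set $D\ni0$ of representatives of $L/QL$. Every point of $L$ is then
uniquely of the form $Qx+z$ with $x\in L$ and $z\in D$. The LSS is
\emph{admissible} if $D$ can be, and has been, chosen so that all maps in
$\Phi$ are of the form $h_z$ with $z\in D$.

\section{Modular Coincidences and Model Sets}\label{sec:modsets}

Let $L'$ be the group generated by the differences of points of equal color.
Each $V_i$ lies in one coset of $L'$, so $[L:L']\le m$. For $k\ge0$ and
$a\in L$ put
\[
\Psi_k[a]=c(a+Q^kL')\subset A .
\]

\begin{defi}
A \emph{modular coincidence relative to $Q^kL'$} occurs in $\Phi^k$ if some
coset $a+Q^kL'$ is contained in one $V_i$, that is, if some $\Psi_k[a]$ is a
singleton. We call this a \emph{coincidence of level $k$}.
\end{defi}

An equivalent formulation asks that the maps $\varphi\in(\Phi^k)_{ij}$ with
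$\varphi(V_j)\subset a+Q^kL'$ all lie in one row. Indeed, the sets
$\varphi(V_j)$ cover $L$, and each of them lies in the corresponding $V_i$
and in one coset of $Q^kL'$. So the rows in question form the set
$\Psi_k[a]$.

The next theorem explains the interest of the notion. It is not used in any
proof below.

\begin{thm}[{\cite[Theorem 5.12]{LMS03}}]\label{thm:lms}
Let $(\V,\Phi)$ be a primitive LSS such that every finite cluster of $\V$
occurs, up to translation, in the image of a single point under a power of
$\Phi$. Then the following are equivalent.
\begin{enumerate}
\item There is a coincidence of some level.
\item All $V_i$ are regular model sets.
\item All $V_i$ are pure point diffractive.\qed
\end{enumerate}
\end{thm}

\section{Main Results}\label{sec:main}

\begin{defi}[\cite{FS07}]
The vertices of the \emph{coincidence graph} $G$ are the subsets of $A$ of
the form $\Psi_k[a]$, and its \emph{base points} are the sets $\Psi_0[a]$.
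An edge leads from $\Psi_k[a]$ to $\Psi_{k+1}[\varphi(a)]$ whenever
$\varphi$ occurs in a column $j\in\Psi_k[a]$ of $\Phi$.
\end{defi}

\begin{lemma}\label{lem:color}
Let $(\V,\Phi)$ be admissible. For $z\in D$ and $j\in A$ there is exactly
one $i=:\delta_z(j)$ with $h_z\in\Phi_{ij}$, and
\begin{equation}\label{eq:color}
c(Qx+z)=\delta_z(c(x))\qquad(x\in L).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in V_j$. The only way to write $Qx+z$ as $h_{z'}(x')$ with $z'\in D$
and $x'\in L$ is $h_z(x)$. By \eqref{eq:fix}, therefore, $Qx+z\in V_i$ if
and only if $h_z\in\Phi_{ij}$.
\end{proof}

The following two theorems are the main theorem of \cite{FS07}. Paths are
directed and may repeat vertices.

\begin{thm}\label{thm:graph}
Let $(\V,\Phi)$ be an admissible LSS. The edges of $G$ leaving a vertex $S$
are $S\to\delta_z(S)$, $z\in D$, and the paths of length $k$ from the base
points end exactly at the sets $\Psi_k[a]$, $a\in L$. Hence there is a
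modular coincidence if and only if some vertex of $G$ is a singleton. The
least level of a coincidence is the length of a shortest path from a base
point to a singleton.
\end{thm}

\begin{proof}
Letting $x$ run through $a+Q^kL'$ in \eqref{eq:color} gives
\begin{equation}\label{eq:step}
\Psi_{k+1}[Qa+z]=\delta_z(\Psi_k[a]).
\end{equation}
Every column of $\Phi$ contains all the maps $h_z$, $z\in D$, so the edges
are as stated. Every point of $L$ is of the form $Qa+z$, so the claim about
paths follows from \eqref{eq:step} by induction on $k$. The remaining claims
are this claim applied to singletons.
\end{proof}

\begin{thm}\label{thm:bound}
If an admissible LSS with $m$ components has a modular coincidence, then the
least level $k$ satisfies $k\le2^m-m-1$. If $m\ge4$, then $k\le2^m-m-2$.
\end{thm}

\begin{proof}
Let $S_0,\ldots,S_k$ be a shortest path from a base point to a singleton.
Then $S_0,\ldots,S_{k-1}$ are distinct subsets of $A$ with at least two
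elements, and there are $2^m-m-1$ such subsets.

Suppose that $m\ge4$ and that all of them occur. Sizes do not increase along
a path, so $S_0=A$, and $S_1,\ldots,S_m$ are the sets of size $m-1$. The map
$\delta_z$ used in the last step merges two distinct colors. Only two sets
of size $m-1$ omit one of these colors, so one of $S_1,S_2,S_3$ contains
both. Applying $\delta_z$ to it, we reach a set of size at most $m-2$ within
four steps. This set is a singleton or some $S_r$ with $r>m\ge4$. Either
way we obtain a shorter path, a contradiction.
\end{proof}

In \cite[Theorem 4.5]{FS07} the bound $2^m-m-2$ is stated for all $m\ge2$.
Example \ref{subsec:sharp} shows that the restriction to $m\ge4$ is
necessary.

\medskip

The main theorem is now proved, and we turn to an arbitrary LSS. Let $T$ be
the finite set of those $t$ for which $h_t$ occurs in $\Phi$. Choose a
finite set $N\subset L$ of \emph{offsets}, with $0\in N$, such that
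\begin{equation}\label{eq:closed}
n\in L,\quad Qn\in N+D-T\quad\Longrightarrow\quad n\in N .
\end{equation}
In the admissible case $N=\{0\}$ will do. In general, since $Q$ is
expansive, there are a norm and a number $\lambda\in(0,1)$ with
$\|Q^{-1}x\|\le\lambda\|x\|$ for all $x$. Put
\begin{equation}\label{eq:ball}
\tau=\max_{z\in D,\,t\in T}\|z-t\|,\qquad
R=\frac{\lambda\tau}{1-\lambda},\qquad
N=\{n\in L\mid\|n\|\le R\}.
\end{equation}
This set satisfies \eqref{eq:closed}, because $\lambda(R+\tau)=R$. For
$S\subset A\times N$ and $z\in D$, define
\begin{align*}
\hPsi_k[a]&=\{(j,n)\in A\times N\mid j\in\Psi_k[a+n]\},\\
\hdel_z(S)&=\{(i,n')\in A\times N\mid
  h_{z+n'-Qn}\in\Phi_{ij}\text{ for some }(j,n)\in S\}.
\end{align*}
Let $\widehat G$ be the graph on the subsets of $A\times N$ with edges
$S\to\hdel_z(S)$ and base points $\hPsi_0[a]$. Call $S$ \emph{terminal} if
$(j,0)\in S$ for exactly one $j$.

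\begin{thm}\label{thm:general}
An arbitrary LSS has a coincidence of level $k$ if and only if a path of
length $k$ in $\widehat G$ leads from a base point to a terminal vertex. In
particular, the least level, if there is one, is less than $2^{m\,\#N}$.
\end{thm}

\begin{proof}
Let $x\in L$, $z\in D$ and $n'\in N$. By \eqref{eq:fix}, the point $Qx+z+n'$
has color $i$ if and only if it equals $h_t(x+n)$ for some $n\in L$ and some
$h_t\in\Phi_{ij}$, where $j=c(x+n)$. This equality means $t=z+n'-Qn$, which
forces $n\in N$ by \eqref{eq:closed}. Letting $x$ run through $a+Q^kL'$
gives
\[
\hPsi_{k+1}[Qa+z]=\hdel_z(\hPsi_k[a]).
\]
By induction, the paths of length $k$ from the base points end exactly at
the sets $\hPsi_k[a]$. Such a set is terminal if and only if $\Psi_k[a]$ is
a singleton. The bound holds because a shortest path repeats no vertex.
\end{proof}

\textsc{Remark:} Unlike \cite[Theorem 4.11]{FS07}, Theorem
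\ref{thm:general} does not produce an admissible system which is mutually
locally derivable with $\V$. It shows that the decision problem can be
solved without one.

\section{Remarks on Complexity}\label{sec:complex}

Let $(\V,\Phi)$ be primitive. Every column $j$ then contains a map
$\varphi$, and $Q(x-x')=\varphi(x)-\varphi(x')\in L'$ for $x,x'\in V_j$.
Hence $QL'\subset L'$.

\subsection{The input}
Both graphs are determined by $\Phi$, by $L'$, and by one point $y_i$ from
each $V_i$. These data can be computed from $\Phi$ and the colors on the
ball $N$ of \eqref{eq:ball}, as follows.

If $y=h_t(x)$ with $t\in T$ and $\|y\|>R$, then
$\|x\|\le\lambda(\|y\|+\tau)<\|y\|$. Since $L$ is discrete, every point is
thus obtained from a point of $N$ by iterating $\Phi$. In particular, we can
find points $y_i\in V_i$. Let $M$ be the smallest $Q$-invariant subgroup of
$L$ containing the vectors
\[
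n-y_{c(n)}\quad(n\in N),\qquad
\varphi(y_j)-y_i\quad(i,j\in A,\ \varphi\in\Phi_{ij}).
\]
They lie in $L'$, so $M\subset L'$. Conversely, the property
$x-y_{c(x)}\in M$ holds on $N$. It passes from $x\in V_j$ to
$\varphi(x)\in V_i$, because
$\varphi(x)-y_i=Q(x-y_j)+(\varphi(y_j)-y_i)$. So it holds on all of $L$, and
$L'=M$. By the Cayley--Hamilton theorem, $M$ is generated by the images of
the listed vectors under $Q^0,\ldots,Q^{d-1}$.

\subsection{The number of iterations}
Let the system also be admissible. If $L'=L$, the only base point is $A$.
By Theorem \ref{thm:graph}, the least level is then the length of a shortest
reset word of the automaton with transitions $\delta_z$. The quadratic bound
conjectured in \cite[Section 5]{FS07} is thus a form of \v{C}ern\'y's
problem, for which the best known general bounds are cubic; see
\cite{Vol22,Szy26}.

The usual argument with pairs (\cite{Cer64}, compare
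\cite[Appendix B]{FS07}) gives a cubic bound for any $L'$. Suppose that some
composition of the maps $\delta_z$ sends the base point $B$ to a singleton,
and let $S$ be a vertex of $G$. The base points are disjoint, and every
vertex lies in one of them because $QL'\subset L'$. By primitivity, some
composition sends one element of $S$, and hence all of $S$, into $B$. So any
two colors in $S$ can be merged. A shortest composition which merges them
passes through no pair twice, so its length is at most $\binom m2$. Merging
one pair at a time shows that the least level is at most
$(m-1)\binom m2$.

\section{Examples}\label{sec:examples}

\subsection{Two and three colors}\label{subsec:sharp}
Take $L=\Z$, $Q=3$, $D=\{-1,0,1\}$ and $m\ge2$. Let $\delta_0$ be the
identity and let $\delta_1$ be the cycle $1\mapsto2\mapsto\cdots\mapsto
m\mapsto1$. Let $\delta_{-1}$ send $m$ to $1$ and fix the other colors. The
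last two maps form \v{C}ern\'y's automaton \cite{Cer64}, and they are also
the column maps of the example in \cite[Section 5]{FS07}.

Every integer has a unique finite expansion in base $3$ with digits in $D$.
Hence $c(0)=1$ and \eqref{eq:color} define a coloring of $\Z$, and with it
an admissible LSS. It is primitive, since $\delta_1$ is an $m$-cycle and
$\delta_0$ is the identity. Every finite cluster lies in an iterated image
of the point $0$, so all standing assumptions of \cite{FS07} hold. From
$c(-1)=c(0)$ we get $L'=\Z$, and the only base point is $A$.

For $m=2$ we have $\delta_{-1}(A)=\{1\}$, so the least level is $1$. For
$m=3$, the edges leaving the sets of size at least two are, apart from
loops,
\[
\{1,2,3\}\to\{1,2\}\to\{2,3\}\to\{1,3\}\to\{1\},\qquad
\{2,3\}\to\{1,2\},\qquad\{1,3\}\to\{1,2\}.
\]
So the least level is $4$. In both cases it equals $2^m-m-1$.

\subsection{A nonadmissible system}
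Take $L=\Z$, $Q=4$ and the substitution
\[
1\mapsto4321,\qquad2\mapsto4231,\qquad3\mapsto2333,\qquad4\mapsto4221,
\]
where the image of the letter at $x$ occupies $4x+12,\ldots,4x+15$. Let $\V$
be its fixed point with $c(-5)=1$ and $c(-4)=4$. Since $V_1=V_4+3$, we may
delete $h_{12}$ from $\Phi_{44}$ and add $h_0$ to $\Phi_{41}$. The result is
the nonadmissible MFS of \cite[Example 6.6]{FS07}, for which the growth
condition was left undecided there.

With $D=\{0,1,2,3\}$, the set $N=\{0,-1,-3,-4\}$ satisfies
\eqref{eq:closed}. The word $33$ occurs, so $L'=\Z$ and the only base point
is $A\times N$. Its images under $\hdel_0,\ldots,\hdel_3$ have the color
sets $\{2,4\}$, $\{2,3\}$, $\{2,3\}$, $\{1,3\}$ at offset $0$, so none of
them is terminal. The set $\hdel_2(A\times N)$ has the colors $1,3$ at
offset $-3$. In columns $1$ and $3$, the map $h_{13}$ occurs only in row
$3$. Hence $\hdel_1(\hdel_2(A\times N))$ is terminal. The least level is
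$2$, and $9+16\Z\subset V_3$.

\begin{thebibliography}{LMS03}

\bibitem[AL11]{AL11}
S.~Akiyama and J.-Y.~Lee, Algorithm for determining pure pointedness of
self-affine tilings, \emph{Adv. Math.} \textbf{226} (2011), 2855--2883;
arXiv:1003.2898.

\bibitem[BLM25]{BLM25}
\'A.~Bustos-Gajardo, D.~Luz and N.~Ma\~nibo, Radius-zero extended symmetries
and irregular fibres of $\Z^d$-substitution subshifts, arXiv:2506.13392
(2025).

\bibitem[\v{C}er64]{Cer64}
J.~\v{C}ern\'y, Pozn\'amka k homog\'ennym experimentom s kone\v{c}n\'ymi
automatmi, \emph{Mat.-Fyz. \v{C}asopis} \textbf{14} (1964), 208--216;
English translation in \emph{J. Autom. Lang. Comb.} \textbf{24} (2019),
123--132.

\bibitem[Cob72]{Cob72}
A.~Cobham, Uniform tag sequences, \emph{Math. Systems Theory} \textbf{6}
(1972), 164--192.

\bibitem[Dek78]{Dek78}
F.~M.~Dekking, The spectrum of dynamical systems arising from substitutions
of constant length, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{41} (1978),
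221--239.

\bibitem[FS07]{FS07}
D.~Frettl\"oh and B.~Sing, Computing modular coincidences for substitution
tilings and point sets, \emph{Discrete Comput. Geom.} \textbf{37} (2007),
381--407. Numbering as in arXiv:math/0601067.

\bibitem[LM01]{LM01}
J.-Y.~Lee and R.~V.~Moody, Lattice substitution systems and model sets,
\emph{Discrete Comput. Geom.} \textbf{25} (2001), 173--201.

\bibitem[LMS03]{LMS03}
J.-Y.~Lee, R.~V.~Moody and B.~Solomyak, Consequences of pure point
diffraction spectra for multiset substitution systems, \emph{Discrete
Comput. Geom.} \textbf{29} (2003), 525--560.

\bibitem[Rob99]{Rob99}
E.~A.~Robinson, Jr., On the table and the chair, \emph{Indag. Math.}
\textbf{10} (1999), 581--599.

\bibitem[Sol97]{Sol97}
B.~Solomyak, Dynamics of self-similar tilings, \emph{Ergodic Theory Dynam.
Systems} \textbf{17} (1997), 695--738.

\bibitem[Szy26]{Szy26}
M.~Szyku{\l}a, Synchronizing automata: open problems, arXiv:2608.24245
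(2026).

\bibitem[Vol22]{Vol22}
M.~V.~Volkov, Synchronization of finite automata, \emph{Russian Math.
Surveys} \textbf{77} (2022), 819--891.

\end{thebibliography}

\end{document}
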